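\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[Th]{Example}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\IC}{IC}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A forest formula for canonical bases beyond the monomial case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a cancellation-free closed formula for a family of coefficients of the canonical basis in higher-level Fock spaces for $U_q(\mathfrak{gl}_\infty)$. It is a sum over the spanning forests of a graph, and it applies to canonical basis elements which are not monomial. It computes graded decomposition numbers of Ariki--Koike algebras, and Kazhdan--Lusztig polynomials on a family of Bruhat intervals which contains the Kashiwara--Saito singularity. It also computes canonical basis elements of every symmetric Kac--Moody algebra with a bipartite Dynkin diagram.
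\end{abstract}

\section{Introduction}

One of the basic questions about canonical bases is how to write them down without recursion and without signs. For an irreducible highest weight $U_q(\mathfrak{gl}_\infty)$-module of level $l$, the canonical basis elements $G(S)$ are indexed by standard symbols. Their coefficients in the Fock space are graded decomposition numbers of Ariki--Koike algebras at a parameter which is not a root of unity \cite{Ar,BK}. They also appear in the attempt to extend Kazhdan--Lusztig theory to $G(l,1,n)$, where Lacabanne \cite{La} compared them with the Calogero--Moser cellular characters of Bonnaf\'e and Rouquier \cite{BR}.

Leclerc and Miyachi \cite{LM} answered the question in level $2$. Jacon and Lacabanne \cite{JL} recently answered it, in any level, for two families of symbols. In all these cases $G(S)$ is a monomial in the divided powers applied to the highest weight vector, and the formula comes from expanding this monomial.

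In general a monomial contains further canonical basis elements, which have to be subtracted. All Kazhdan--Lusztig polynomials of symmetric groups occur among the coefficients, so a positive formula for all symbols would solve Stanley's Problem 16 \cite{St00} in type $A$. Brenti's general formula \cite{Br} has signs. The classical positive formulas \cite{LS,Las,BW} concern singularities which have small resolutions, so that nothing needs to be subtracted. The best known singularity beyond their reach is that of Kashiwara and Saito \cite{KS,Wi}. Baumann \cite{Ba} studied a family of canonical basis elements around it, and the exponential growth found in \cite{GLTV} shows how complicated the general situation is.

The purpose of this paper is to carry out all the subtractions explicitly for a family of singularities indexed by arbitrary graphs. The results are the following.

\begin{itemize}
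\item Theorem \ref{forest} solves a Kazhdan--Lusztig type recursion attached to any graph with weighted vertices. Both the terms which are subtracted and the term which remains are positive sums over spanning forests.
\item Theorem \ref{main} attaches a Bruhat interval $[x,w]$ and standard symbols $S_z$ to any skew shape with weighted rows and columns. For every $z$ in $[x,w]$, it gives a positive closed formula for the coefficient of $S_z$ in $G(S_w)$, or equivalently for $P_{z,w}$. The $2\times2$ square with all weights equal to $2$ gives the Kashiwara--Saito singularity.
\item Proposition \ref{geom} computes the local intersection cohomology of the variety of tensors of rank at most one along the edges of any graph. For a bipartite graph this describes whole canonical basis elements of the corresponding Kac--Moody algebra, which is usually of wild type.
\end{itemize}

We do not obtain a formula for all symbols. Theorem \ref{main} gives the coefficients of $G(S_w)$ on an interval and not the whole vector, and Section \ref{remarks} explains where the method stops.

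The varieties that we use are special cases of those in Nakajima's work on cluster algebras \cite{Na}. Li \cite{Li} applied the decomposition theorem to them to bound the supports of triangular bases. The recursion belongs to Stanley's theory of kernels \cite{St92}, and we treat it as a Birkhoff factorization in the manner of Connes and Kreimer \cite{CK}. Our rule for the edges outside a forest is a relative of external activity \cite{GS}. The matrix slice in the flag variety is taken from \cite{BGY}. To our knowledge, the forest formulas are new.

Section \ref{fock} recalls the Fock space and its relation with Kazhdan--Lusztig polynomials. Section \ref{comb} contains the combinatorial core of the paper, and its proofs are elementary. In Section \ref{comp} we state and prove the formula for the canonical basis. Section \ref{remarks} collects consequences and limitations.

\section{The algebra $U_q(\mathfrak{gl}_\infty)$ and the Fock space}\label{fock}

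We follow the conventions of \cite{JL}. We write $[n]=(q^n-q^{-n})/(q-q^{-1})$ and $[n]_+=[\max(n,0)]$, and $\N$ contains $0$.

\subsection{Symbols and the canonical basis}

Fix a multicharge $\bv=(v_1\ge\dots\ge v_l)$. A \emph{symbol} is an $l$-tuple $S=(\beta^1,\dots,\beta^l)$ of increasing sequences of integers $\beta^k=(\beta^k_j)_{j\le v_k}$ such that $\beta^k_j=j$ for $j\ll0$. We also regard the rows $\beta^k$ as sets. The symbol is \emph{standard} if $\beta^k_j\le\beta^{k+1}_j$ whenever both sides are defined. The symbol with $\beta^k_j=j$ for all $j,k$ is denoted by $\emptyset_\bv$.

The Fock space $\mathcal F_\bv$ is the $\mathbb Q(q)$-vector space with basis the symbols. The Chevalley generator $F_i$ acts by
\begin{equation}\label{action}
F_iS=\sum_k q^{\,\sharp\{k'>k\,\mid\, i\in\beta^{k'}\}-\sharp\{k'>k\,\mid\, i+1\in\beta^{k'}\}}\,S^{(k)}.
\end{equation}
Here $k$ runs over the rows which contain $i$ and not $i+1$, and $S^{(k)}$ is obtained by changing $i$ into $i+1$ in row $k$. The irreducible module $V_\bv$ is spanned by the vectors $F_{i_1}\cdots F_{i_n}\emptyset_\bv$. Its bar involution fixes these vectors and sends $q$ to $q^{-1}$. The canonical basis consists of the bar invariant vectors
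\[
G(S)=\sum_T\alpha_{S,T}(q)\,T\in V_\bv\qquad(S\text{ standard})
\]
such that $\alpha_{S,S}=1$ and $\alpha_{S,T}\in q\Z[q]$ for $T\neq S$. All symbols in $G(S)$ have the same multiset of entries.

\subsection{Symbols attached to permutations}

Take $l=N$ and $\bv=(N-1,\dots,1,0)$. For $z\in\mathfrak S_N$, let $S_z$ be the symbol whose $k$th row is
\[
\{j\in\Z\mid j<N-k\}\cup\{2N-z(k)\}.
\]
It is standard because the $v_k$ are strictly decreasing. In the corresponding multipartition, the $k$th component has the single part $N+k-z(k)$. The following fact is well known, and we include a proof to fix the conventions.

\begin{Prop}\label{KL}
For $z,w\in\mathfrak S_N$ we have $\alpha_{S_w,S_z}(q)=q^{\ell(w)-\ell(z)}P_{z,w}(q^{-2})$.
\end{Prop}

\begin{proof}
Let $\mathbb T$ be the space with basis $e_\bb$, for $\bb\in\Z^N$. Let $F_i$ act on it by \eqref{action}, with rows $\{b_1\},\dots,\{b_N\}$. The Hecke algebra of $\mathfrak S_N$, with relations $(H_k-q^{-1})(H_k+q)=0$, acts on the right by
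\[
e_\bb H_k=e_{\bb s_k}\ \text{ if }b_k>b_{k+1},\qquad e_\bb H_k=q^{-1}e_\bb\ \text{ if }b_k=b_{k+1}.
\]
The two actions commute \cite{Ji}. The semilinear involution $\psi$ defined by $\psi(e_\bb H)=e_\bb\overline H$, for nonincreasing $\bb$, commutes with the $F_i$ \cite{FKK}.

Define $\varpi:\mathcal F_\bv\to\mathbb T$ as follows. A symbol with rows $\{j<v_k\}\cup\{b_k\}$ is sent to $e_\bb$, and every other symbol is sent to $0$. The other symbols span a subspace which is stable under the $F_i$. If $F_i$ moves the entry $b_k=i$, then $i\ge v_k\ge v_{k'}$ for $k'>k$. Thus row $k'$ can contain $i$ or $i+1$ only as its entry $b_{k'}$. It follows that $\varpi$ commutes with the $F_i$.

Since $\varpi(\emptyset_\bv)=e_\bv$ is fixed by $\psi$, so is $\varpi(G(S_w))$. This vector lies in the span of the $\varpi(S_z)=\varpi(S_1)H_z$, which is a copy of the regular module. It is congruent to $\varpi(S_1)H_w$ modulo $q$. It is therefore the Kazhdan--Lusztig basis element indexed by $w$.
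\end{proof}

\section{Forest Theorem}\label{comb}

We fix a finite graph $\Gamma$ with vertex set $V$. Multiple edges are allowed and loops are not. We also fix a \emph{weight} $a_u\ge1$ for each $u\in V$, a total order on the vertices, and a total order on the edges.

For $I\subseteq V$, let $e(I)$ be the number of edges with both ends in $I$. Let $\partial I\in\N^V$ be the vector whose $u$th entry is the number of edges joining $u$ to a vertex of $I$. For $h\in\N^V$ we put $h(I)=\sum_{u\in I}h_u$.

\subsection{Admissible forests}

Let $\cT$ be a subtree of $\Gamma$ with a chosen root. We \emph{charge} certain edges to one of their ends.

\begin{itemize}
\item[(a)] Let $e\notin\cT$ be an edge with both ends in $\cT$. It closes a cycle. Consider the vertex of this cycle which is closest to the root, and orient the cycle so that it leaves this vertex along the smaller of its two edges there. Then $e$ is charged to its tail.
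\end{itemize}

Given $h\in\N^V$, we define the \emph{load} of each vertex of $\cT$, starting from the leaves, by
\begin{equation}\label{load}
n_u=h_u+\sharp\{\text{edges charged to }u\}+\sum_{u'\text{ child of }u}(a_{u'}-n_{u'}).
\end{equation}
We say that $\cT$ is \emph{$h$-admissible} if $n_u<a_u$ for every vertex $u$ other than the root. All the loads are then nonnegative.

Now let $\Phi$ be a spanning forest of the subgraph induced on $I\subseteq V$. Root each of its trees at its smallest vertex and apply (a) in each tree. For the edges which join two different trees of $\Phi$, we use one of the following rules.

\begin{itemize}
\item[(b)] The edge is charged to its end in the tree with the smaller root.
\item[(b$'$)] The edge is charged to its end in the tree with the larger root.
\end{itemize}

Loads are again defined by \eqref{load}, and $\Phi$ is admissible if $n_u<a_u$ for every vertex which is not a root. We write $\mathrm{For}(I,h)$ for the set of admissible forests under rule (b), and $\mathrm{For}'(I,h)$ for the set under rule (b$'$).

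\subsection{The factorization}

Let $\mathcal A$ be the set of functions $f(I,h)\in\Z[q,q^{-1}]$, for $I\subseteq V$ and $h\in\N^V$, which depend on $h$ only through its restriction to $I$. It is an associative ring for the product
\[
(f*g)(I,h)=\sum_{I=J\sqcup K}f(J,h+\partial K)\,g(K,h).
\]
Its unit takes the value $1$ on $I=\emptyset$ and $0$ elsewhere. Any $f$ with value $1$ on $\emptyset$ is invertible. Define
\[
M(I,h)=q^{h(I)+e(I)}\prod_{u\in I}[a_u].
\]

A Laurent polynomial $y$ is uniquely a sum $y^{\rm sym}+y^+$, where $y^{\rm sym}$ is invariant under $q\mapsto q^{-1}$ and $y^+\in q\Z[q]$. By induction on $|I|$, there is thus a unique factorization
\[
M=C*L
\]
such that $C$ and $L$ take the value $1$ on $\emptyset$, all values of $C$ are bar invariant, and $L(I,h)\in q\Z[q]$ for $I\ne\emptyset$. In Section \ref{comp}, $M$ will record the stalks of a direct image, $C$ the multiplicities of its simple summands, and $L$ the stalks of these summands.

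\begin{Th}\label{forest}
For all $I$ and $h$ we have
\[
L(I,h)=\sum_{\Phi\in\mathrm{For}(I,h)}\ \prod_{\rho\text{ root}}q^{\max(a_\rho,n_\rho)}\,[\min(a_\rho,n_\rho)],
\qquad
C(I,h)=\sum_{\Phi\in\mathrm{For}'(I,h)}\ \prod_{\rho\text{ root}}[a_\rho-n_\rho]_+ .
\]
\end{Th}

The proof rests on two lemmas. The first isolates the contribution of one vertex, and the second expands this contribution as a sum over trees. We will use the elementary identities
\begin{gather}
(q^n[a])^{\rm sym}=[a-n]_+,\qquad (q^n[a])^+=q^{\max(a,n)}[\min(a,n)]\qquad(a\ge1,\ n\ge0),\label{split}\\
q[k]_+-[k-1]_+=\begin{cases}q^k&\text{if }k\ge1,\\0&\text{if }k\le0.\end{cases}\label{pascal}
\end{gather}

For $b\in\N^V$, we define commuting ring endomorphisms of $\mathcal A$ by
\[
(\tau_bf)(I,h)=f(I,h+b),\qquad(\kappa_bf)(I,h)=q^{b(I)}f(I,h),
\]
and we set
\[
\Psi_b=(\tau_bC)^{-1}*\kappa_bC.
\]
We write $\epsilon_u$ for the unit vector at $u$, and $\partial\rho$ for $\partial\{\rho\}$.

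Fix a vertex $\rho$. Write $f=f^0+f^1$, where $f^0$ is supported on the sets which do not contain $\rho$ and $f^1$ on those which do. The map $f\mapsto f^0$ is a ring endomorphism, and its kernel has square zero.

\begin{lemma}\label{root}
Let $X_\rho(D,h)=q^{h_\rho}[a_\rho]\,\Psi_{\partial\rho}(D\setminus\{\rho\},h)$ if $\rho\in D$, and $X_\rho(D,h)=0$ otherwise. Then
\[
C=C^0*(1+X_\rho^{\rm sym})\qquad\text{and}\qquad L=(1+X_\rho^+)*L^0 .
\]
\end{lemma}

\begin{proof}
Let $M_\rho$ agree with $M$ on the set $\{\rho\}$ and vanish on all other sets. The definition of $M$ gives $M^1=M_\rho*M^0$. The factorization gives $M^0=C^0*L^0$ and $M^1=C^1*L^0+C^0*L^1$. Hence
\begin{equation}\label{first}
(C^0)^{-1}*M_\rho*C^0=(C^0)^{-1}*M^1*(L^0)^{-1}=(C^0)^{-1}*C^1+L^1*(L^0)^{-1}.
\end{equation}
For $\rho\in D$, the value of the left-hand side at $(D,h)$ is
\[
\sum_{D\setminus\{\rho\}=J\sqcup K}C^{-1}(J,h+\partial\rho+\partial K)\;q^{h_\rho+(\partial\rho)(K)}[a_\rho]\;C(K,h)=X_\rho(D,h).
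\]
On the right-hand side of \eqref{first}, the first term has bar invariant values and the second has values in $q\Z[q]$. These terms are therefore $X_\rho^{\rm sym}$ and $X_\rho^+$.
\end{proof}

\begin{lemma}\label{trees}
Let $\rho\in D\subseteq V$ and $h\in\N^V$. Let $\cT$ run over the $h$-admissible trees with vertex set $D$ and root $\rho$. Then
\begin{align}
q^{h_\rho}\,\Psi_{\partial\rho}(D\setminus\{\rho\},h)&=\sum_{\cT}q^{n_\rho},\label{A}\\
\Psi_{\epsilon_\rho}(D,h)&=\sum_{\cT\,:\;n_\rho<a_\rho}q^{a_\rho-n_\rho}.\label{B}
\end{align}
Moreover, $\Psi_{\epsilon_\rho}$ vanishes on the nonempty sets which do not contain $\rho$.
\end{lemma}

\begin{proof}
Put $Y=X_\rho^{\rm sym}$. Both $\tau_{\epsilon_\rho}$ and $\kappa_{\epsilon_\rho}$ fix $C^0$, and $\kappa_{\epsilon_\rho}Y=qY$. By Lemma \ref{root},
\begin{equation}\label{one}
\Psi_{\epsilon_\rho}=(1+\tau_{\epsilon_\rho}Y)^{-1}*(1+qY)=1+qY-\tau_{\epsilon_\rho}Y.
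\end{equation}
This proves the last assertion. We prove \eqref{A} and \eqref{B} by induction on $|D|$, for all $\rho$ and $h$ at once.

We first deduce \eqref{B} from \eqref{A} for the same set $D$. By \eqref{A} and \eqref{split}, we have $Y(D,h)=\sum_\cT[a_\rho-n_\rho]_+$. Increasing $h_\rho$ by $1$ leaves the set of admissible trees with root $\rho$ unchanged, and it increases $n_\rho$ by $1$. So \eqref{B} follows from \eqref{one} and \eqref{pascal}.

We now deduce \eqref{A} from \eqref{B} for smaller sets. Let $e_1<\dots<e_s$ be the edges of $\Gamma$ at $\rho$, and let $u_1,\dots,u_s$ be their other ends. Put
\[
b_{<k}=\sum_{j<k}\epsilon_{u_j},\qquad b_{>k}=\sum_{j>k}\epsilon_{u_j},\qquad C_k=\kappa_{b_{<k+1}}\tau_{b_{>k}}C\quad(0\le k\le s).
\]
Then $C_0=\tau_{\partial\rho}C$, $C_s=\kappa_{\partial\rho}C$, and $C_{k-1}^{-1}*C_k=\kappa_{b_{<k}}\tau_{b_{>k}}\Psi_{\epsilon_{u_k}}$. Multiplying these quotients for $k=1,\dots,s$, we obtain
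\begin{equation}\label{tele}
\Psi_{\partial\rho}(D\setminus\{\rho\},h)=\sum_{D\setminus\{\rho\}=D_1\sqcup\dots\sqcup D_s}\ \prod_{k=1}^sq^{b_{<k}(D_k)}\,\Psi_{\epsilon_{u_k}}(D_k,h^{(k)}),
\end{equation}
where $h^{(k)}=h+b_{>k}+\partial(D_{k+1}\cup\dots\cup D_s)$.

In a nonzero term, each $D_k$ is empty or contains $u_k$. Expand the factors with $D_k\neq\emptyset$ by \eqref{B}. This amounts to choosing an $h^{(k)}$-admissible tree $\cT_k$ on $D_k$, with root $u_k$, such that $n_{u_k}<a_{u_k}$. Joining each $\cT_k$ to $\rho$ by the edge $e_k$ gives a tree $\cT$ on $D$ with root $\rho$. Conversely, such a tree determines its branches $\cT_k$.

It remains to compare the loads. Rule (a) for $\cT$ treats the edges outside $\cT$ as follows.
\begin{itemize}
\item An edge with both ends in $D_k$ is charged as it is in $\cT_k$.
\item An edge between $D_k$ and $D_j$, with $k<j$, is charged to its end in $D_k$.
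\item An edge $e_j$ with $u_j\in D_k$ and $j>k$ is charged to $u_j$.
\item An edge $e_j$ with $u_j\in D_k$ and $j<k$ is charged to $\rho$.
\end{itemize}
On $D_k$, the edges of the second and third kinds are exactly those counted by $h^{(k)}-h$. So the loads of $\cT_k$ for $h^{(k)}$ are the loads of $\cT$ for $h$, and the conditions on the $\cT_k$ say precisely that $\cT$ is $h$-admissible. There are $\sum_kb_{<k}(D_k)$ edges of the fourth kind. By \eqref{load}, the term of \eqref{tele} which corresponds to $\cT$ is $q^{n_\rho-h_\rho}$. This proves \eqref{A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forest}]
We argue by induction on $|I|$, the case $I=\emptyset$ being trivial. Let $\rho$ be the smallest vertex of $I$. Lemma \ref{root} gives
\begin{align*}
L(I,h)&=\sum_{\rho\in D\subseteq I}X_\rho^+\bigl(D,h+\partial(I\setminus D)\bigr)\,L(I\setminus D,h),\\
C(I,h)&=\sum_{\rho\in D\subseteq I}C(I\setminus D,h+\partial D)\,X_\rho^{\rm sym}(D,h).
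\end{align*}
By \eqref{A}, $X_\rho$ is the sum of $q^{n_\rho}[a_\rho]$ over the admissible trees with root $\rho$, and we split each term by \eqref{split}. In the first formula, the edges between $D$ and $I\setminus D$ are added to the loads in $D$, which is rule (b). In the second, they are added to the loads in $I\setminus D$, which is rule (b$'$). The induction hypothesis for $I\setminus D$ completes the proof.
\end{proof}

\section{Computation of canonical basis coefficients}\label{comp}

\subsection{Symbols attached to weighted shapes}

A \emph{shape} is a set $\theta$ of boxes in an $m\times m'$ array, with no empty row or column, such that each row is an interval and both ends of these intervals move weakly to the right as one goes down. It is the mirror image of a skew Young diagram. Let $\Gamma$ be the bipartite graph whose vertices are the rows and columns of $\theta$ and whose edges are its boxes. Choose any weights $a_u\ge1$, and any orders on the vertices and edges.

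Let $r$ be the total weight of the rows, $c$ the total weight of the columns, and $N=r+c$. We cut $r\times c$ matrices into blocks, whose heights and widths are the successive weights of the rows and columns of $\theta$. We also cut $\{1,\dots,N\}$ into consecutive intervals $K_u$ of sizes $a_u$, taking first the columns from left to right and then the rows from bottom to top.

We attach two permutations to these data. The first is
\[
x=(c,c-1,\dots,1,\;N,N-1,\dots,c+1).
\]
For $z\in\mathfrak S_N$ and $1\le i,j\le N$, put $\rk_z(i,j)=\sharp\{k\le j\mid z(k)\ge i\}$. Consider the sets of row and column indices
\[
\mathsf R_{ij}=[1,r]\cap[i-c,\,N-j],\qquad \mathsf C_{ij}=[1,c]\cap[c+2-i,\,j].
\]
Let $\varrho(i,j)$ be the largest number of nonattacking rooks on those boxes of $\theta$ whose blocks meet $\mathsf R_{ij}\times\mathsf C_{ij}$. The second permutation $w$ is defined by
\begin{equation}\label{defw}
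\rk_w(i,j)=\rk_x(i,j)+\varrho(i,j).
\end{equation}
Lemma \ref{slice} shows that it exists.

For $x\le z\le w$, let $I(z)$ be the set of vertices $u$ such that $z$ and $x$ agree on $K_u$. In other words, the rows indexed by $K_u$ are the same in $S_z$ and in $S_x$. For a forest $\Phi$, let $n(\Phi)$ be the sum of the loads of the vertices which are not roots.

\begin{Th}\label{main}
Let $x\le z\le w$, and put $I=I(z)$ and $h=\partial(V\setminus I)$. Then
\[
P_{z,w}(t)=\sum_{\Phi\in\mathrm{For}(I,h)}t^{n(\Phi)}\prod_{\rho\text{ root}}\bigl(1+t+\dots+t^{\min(a_\rho,n_\rho)-1}\bigr),
\]
where a factor with $n_\rho=0$ is zero. The coefficient of $S_z$ in $G(S_w)$ is obtained by setting $t=q^{-2}$ in this sum and multiplying by $q^{\ell(w)-\ell(z)}$.
\end{Th}

In particular, each coefficient of these polynomials counts objects that can be recognized in time polynomial in $N$: an admissible forest, together with an exponent at each root.

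\begin{exa}\label{KS}
Let $\theta$ be the $2\times2$ square, with all weights equal to $2$. Then $x=43218765$ and $w=84627351$. The symbols $S_w$ and $S_x$ have multicharge $(7,6,\dots,0)$, and their multipartitions are
\[
((1),(6),(5),(10),(6),(11),(10),(15))\quad\text{and}\quad((5),(7),(9),(11),(5),(7),(9),(11)).
\]
The graph is a $4$-cycle. Number its vertices $1,2,3,4$ in cyclic order, and order its edges by $12<14<23<34$. For $z=x$, five forests give a nonzero term:
\[
\begin{array}{c|c|c}
\Phi&(n_1,n_2,n_3,n_4)&\text{term}\\\hline
\{34\}&(2,1,2,0)&(1+t)^2\\
\{14,23\}&(2,2,0,1)&t(1+t)^2\\
\{12,34\}&(2,1,2,0)&t(1+t)^2\\
\{12,14,23\}&(3,1,1,0)&t^2(1+t)\\
\{12,23,34\}&(1,1,1,1)&t^3
\end{array}
\]
Hence $P_{x,w}=1+4t+6t^2+4t^3$ and $\alpha_{S_w,S_x}=q^8+4q^6+6q^4+4q^2$.
\end{exa}

To prove the theorem, we interpret $L$ as local intersection cohomology, and then locate the relevant variety in the flag variety.

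\subsection{Varieties of rank one tensors}

In this subsection $\Gamma$ is again an arbitrary weighted graph. Choose complex vector spaces $W_u$ of dimension $a_u$. Let $\mathbb E$ be the direct sum of the spaces $W_u\otimes W_{u'}$ over the edges $e$ of $\Gamma$, where $u,u'$ are the ends of $e$.

For $A\subseteq V$, let $Y_A$ be the variety of pairs $((\lambda_u)_{u\in A},\xi)$ such that $\lambda_u$ is a line in $W_u$, and $\xi\in\mathbb E$ satisfies $\xi_e\in\lambda_u\otimes\lambda_{u'}$ when both ends of $e$ are in $A$, and $\xi_e=0$ otherwise. It is a vector bundle over a product of projective spaces, and its dimension is
\[
d_A=e(A)+\sum_{u\in A}(a_u-1).
\]
The projection $\pi_A:Y_A\to\mathbb E$ is proper. We denote its image by $Z_A$.

The \emph{support} of $\xi$ is the set of ends of the edges $e$ with $\xi_e\ne0$. We call $B\subseteq V$ \emph{full} if the subgraph induced on $B$ has no isolated vertex; the empty set is full. Supports are full. For full $B$, let $Z_B^\circ$ be the set of points of $Z_V$ with support $B$. Such a point determines the lines $\lambda_u$ for $u\in B$. So $Z_B^\circ$ is open and dense in $Z_B$, it is smooth of dimension $d_B$, and
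\begin{equation}\label{fibre}
\pi_A^{-1}(Z_B^\circ)\simeq Z_B^\circ\times\prod_{u\in A\setminus B}\mathbb P(W_u)\qquad(B\subseteq A).
\end{equation}

\begin{Prop}\label{geom}
Let $B\subseteq A$ be full and let $\xi\in Z_B^\circ$. Then
\[
\sum_j\dim\mathcal H^{-d_B-j}_\xi(\IC(Z_A))\,q^j=L(A\setminus B,\partial B).
\]
The multiplicity of $\IC(Z_B)[j]$ in $R\pi_{A*}\mathbb Q[d_A]$ is the coefficient of $q^j$ in $C(A\setminus B,\partial B)$, and there are no other simple summands.
\end{Prop}

\begin{proof}
By \eqref{fibre}, the cohomology sheaves of $R\pi_{A*}\mathbb Q$ are constant on each $Z_B^\circ$. The same then holds for any direct summand. The decomposition theorem \cite{BBD} therefore writes $R\pi_{A*}\mathbb Q[d_A]$ as a sum of shifts of the $\IC(Z_{A'})$, with $A'\subseteq A$ full. Let $m_{A,A'}\in\N[q,q^{-1}]$ be the graded multiplicities. They are bar invariant by Verdier duality, and $m_{A,A}=1$.

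Let $s_{A,B}$ be the left-hand side in the statement. We have $s_{B,B}=1$, and the support condition gives $s_{A,B}\in q\Z[q]$ for $A\ne B$. Taking stalks at $\xi$ and using \eqref{fibre}, we find
\begin{equation}\label{dec}
\sum_{\substack{B\subseteq A'\subseteq A\\A'\text{ full}}}m_{A,A'}\,s_{A',B}=q^{e(A)-e(B)}\prod_{u\in A\setminus B}[a_u]=M(A\setminus B,\partial B).
\end{equation}
On the other hand, the equality $M=C*L$ reads
\begin{equation}\label{dec2}
M(A\setminus B,\partial B)=\sum_{B\subseteq A'\subseteq A}C(A\setminus A',\partial A')\,L(A'\setminus B,\partial B).
\end{equation}
Suppose that $A'$ has an isolated vertex $u$. Then $u\notin B$, because $B$ is full. In every forest on $A'\setminus B$, the vertex $u$ is a root of load $0$. So $L(A'\setminus B,\partial B)=0$ by Theorem \ref{forest}, and only full sets contribute to \eqref{dec2}.

Comparing \eqref{dec} and \eqref{dec2}, by induction on $|A\setminus B|$, we get
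\[
m_{A,B}+s_{A,B}=C(A\setminus B,\partial B)+L(A\setminus B,\partial B)\qquad(A\ne B).
\]
The uniqueness of the decomposition $y=y^{\rm sym}+y^+$ gives the result.
\end{proof}

\subsection{A slice in the flag variety}

We return to the graph of a shape $\theta$, for which $V$ is full. With $W_u=\mathbb C^{a_u}$, the variety $Z_V$ consists of the $r\times c$ matrices $\xi$ such that
\begin{enumerate}
\item every block row and every block column has rank at most $1$;
\item the blocks outside $\theta$ are zero.
\end{enumerate}
The support of $\xi$ is the set of its nonzero block rows and block columns.

Let $\mathbf B\subset GL_N$ be the group of upper triangular matrices, and let $J_n$ be the antidiagonal permutation matrix of size $n$. For any $r\times c$ matrix $\xi$, put
\[
g(\xi)=\begin{pmatrix}J_c&0\\ \xi&J_r\end{pmatrix}.
\]
The map $\xi\mapsto g(\xi)\mathbf B$ is an isomorphism onto the opposite Schubert cell of $x$. Recall that $g\in\mathbf Bz\mathbf B$ if and only if, for all $i$ and $j$, the corner $g_{[i,N]\times[1,j]}$ has rank $\rk_z(i,j)$.

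\begin{lemma}\label{slice}
There is a permutation $w$ satisfying \eqref{defw}, and
\[
Z_V=\{\xi\mid g(\xi)\in\overline{\mathbf Bw\mathbf B}\}.
\]
If $\xi\in Z_V$ and $g(\xi)\in\mathbf Bz\mathbf B$, then the support of $\xi$ is $V\setminus I(z)$.
\end{lemma}

\begin{proof}
In $g(\xi)$, each $1$ of $J_c$ is the only nonzero entry of its row, and each $1$ of $J_r$ is the only nonzero entry of its column. Using as pivots those which lie in a given corner, we get
\begin{equation}\label{corner}
\rk g(\xi)_{[i,N]\times[1,j]}=\rk_x(i,j)+\rk\xi_{\mathsf R_{ij}\times\mathsf C_{ij}}.
\end{equation}
Among the rectangles $\mathsf R_{ij}\times\mathsf C_{ij}$ we find
\begin{itemize}
\item every interval of columns, with all the rows (take $i\le c+1$ and $j\le c$);
\item every interval of rows, with all the columns (take $i\ge c+1$ and $j\ge c$);
\item every south-west corner (take $i\ge c+1$ and $j\le c$);
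\item every north-east corner (take $i\le c+1$ and $j\ge c$).
\end{itemize}
The complement of $\theta$ is a union of south-west and north-east corners. Thus conditions 1 and 2 are upper bounds on the ranks of some corners of $g(\xi)$. In other words, $Z_V=g^{-1}(\Omega)$ for a closed union $\Omega$ of double cosets.

Since $Z_V$ is irreducible, its generic point is sent to a single double coset $\mathbf Bw\mathbf B\subseteq\Omega$. Then
\[
Z_V\subseteq g^{-1}(\overline{\mathbf Bw\mathbf B})\subseteq g^{-1}(\Omega)=Z_V.
\]
A generic point of $Z_V$ is obtained from a generic $m\times m'$ matrix supported on $\theta$ by repeating rows and columns and rescaling them by nonzero scalars. The rank of a generic matrix with prescribed support is the rook number of the support. So \eqref{corner} gives \eqref{defw}.

For the last assertion, let $k\le c$. If column $k$ of $\xi$ is zero, then the entry $(x(k),k)$ of $g(\xi)$ is the only nonzero entry of its row and of its column, so that $z(k)=x(k)$. Conversely, if $z(k)=x(k)=c+1-k$, then
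\[
\rk_z(c+2-k,k)\le k-1=\rk_x(c+2-k,k),
\]
and \eqref{corner} shows that column $k$ of $\xi$ is zero. In the same way, using the corner $(i,j)=(c+k,N-k)$, row $k$ of $\xi$ is zero if and only if $z(N+1-k)=x(N+1-k)$. Hence the block row or block column $u$ vanishes if and only if $z$ and $x$ agree on $K_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $x\le z\le w$, the Schubert cell of $z$ meets the opposite cell of $x$. By Lemma \ref{slice}, there is $\xi\in Z_V$ such that $g(\xi)\in\mathbf Bz\mathbf B$, and its support is $B=V\setminus I$.

By \cite[Lemma A.4]{KL79}, the Schubert variety of $w$ has an open subset which is the product of an affine space and of its intersection with the opposite cell of $x$. This intersection is $Z_V$. So \cite{KL80} gives
\[
P_{z,w}(t)=\sum_k\dim\mathcal H_\xi^{2k-d_V}(\IC(Z_V))\,t^k.
\]
Proposition \ref{geom} then shows that
\begin{equation}\label{last}
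q^{d_V-d_B}P_{z,w}(q^{-2})=L(I,h).
\end{equation}

We expand the right-hand side by Theorem \ref{forest}. The factor of a root $\rho$ is
\[
q^{a_\rho+n_\rho-1}\bigl(1+q^{-2}+\dots+q^{-2(\min(a_\rho,n_\rho)-1)}\bigr).
\]
Every edge inside $I$ is either charged exactly once or is the edge from a vertex to its parent. Summing \eqref{load} over $u\in I$, we therefore get
\[
\sum_{\rho\text{ root}}(a_\rho+n_\rho-1)=h(I)+e(I)+\sum_{u\in I}(a_u-1)-2n(\Phi)=d_V-d_B-2n(\Phi).
\]
Substituting in \eqref{last} gives the formula for $P_{z,w}$. The statement about $G(S_w)$ follows from Proposition \ref{KL}.
\end{proof}

\section{Additional remarks}\label{remarks}

The elements $G(S_w)$ need not be monomial. Take the $2k\times2k$ square with all weights equal to $k+1$. For $k=1$ this is Example \ref{KS}, and $Z_V$ is the variety of \cite{KS}. A nonempty set $I$ meets at least $k|I|$ edges, with equality only for $I=V$. So $\pi_V$ is sem-ismall\footnote{That is, every fibre over a stratum of codimension $d$ has dimension at most $d/2$.}, and the origin is the only relevant stratum apart from the open one. Up to sign, the intersection form there is the degree of $\prod_{uu'}(y_u+y_{u'})$ on $(\mathbb P^k)^{4k}$, where $y_u$ is a hyperplane class. This degree counts the $0$--$1$ matrices of size $2k$ with all line sums equal to $k$. It is even, since we can exchange $0$ and $1$. By \cite{JMW}, the parity sheaf of $w$ in characteristic $2$ thus has a larger stalk at $x$ than the rational intersection complex. If $G(S_w)$ were monomial, the proof of Proposition \ref{KL} and the geometric construction of $\mathbb T$ in \cite{GL} would give a parity complex, over every field, whose character is the Kazhdan--Lusztig basis element of $w$. This is a contradiction.

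Proposition \ref{geom} also applies outside type $A$. Let $\Gamma$ be any bipartite graph, with its edges oriented from $V'$ to $V''$, and let $\mathfrak g$ be the symmetric Kac--Moody algebra with Dynkin diagram $\Gamma$. Then $\mathbb E$ is a space of representations of this quiver, and $\pi_A$ is the map which Lusztig \cite{Lu} attaches to the monomial
\[
\Theta_A=\prod_{u\in V''}F_u^{(a_u-\mathbf 1_A(u))}\prod_{u\in V'\cap A}F_u\prod_{u\in V''\cap A}F_u\prod_{u\in V'}F_u^{(a_u-\mathbf 1_A(u))}.
\]
For full $A$, the complex $\IC(Z_A)$ therefore defines a canonical basis element $b_A$ of $U_q^-(\mathfrak g)$, and
\[
\Theta_A=\sum_{B\subseteq A\text{ full}}C(A\setminus B,\partial B)\,b_B .
\]
Theorem \ref{forest} gives all the coefficients of this expansion, and the stalk of $b_A$ at every point, without cancellation.

Finally, the hypothesis of rank one is used in an essential way. It ensures that a vertex occurs at most once in each product in $\mathcal A$, and this makes \eqref{first} and \eqref{one} linear. If block rows and block columns of higher rank are allowed, these equations acquire terms of higher order with both signs. We do not know how to cancel them.

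\end{document}
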